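# Fully abstract von Neumann algebra models of the quantum lambda calculus, with and without recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Westerbaan gave an adequate von Neumann algebra model of Selinger and Valiron's quantum lambda calculus. We construct a von Neumann algebra model of the same calculus that is fully abstract. We construct a second fully abstract model that also interprets recursion and arbitrary recursive types. In both, function types have an explicit description. Programs act on a generating operator system of observables, and we show that some such restriction is necessary.

## 1. Introduction

Write $\lambda_0$ for the calculus of [SV06] with sum types, as studied in [CW]. It is affine, has subtyping, allows $!$ at every type, and is terminating. Write $\lambda_\mu$ for its extension by recursive types.

### Previous results

Cho and Westerbaan [CW] proved adequacy of a von Neumann algebra model of $\lambda_0$. They left open recursion, inductive types, and a concrete description of function types.

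Later operator-algebraic models handle recursion when the quantum part of the language is first-order [PPRZ, JKLMZ], or for circuit description languages and linear languages without measurement [KLM]. A model of this kind for the full recursive calculus is posed as a goal in [KLM].

Outside operator algebras, full abstraction is known for the $!$-free fragment with divergence [SV08]. Clairambault and de Visme [CdV] proved it for the recursive calculus of [PSV], both for the model of [PSV] and for a game model; see also [dV]. Tsukada and Asada [TA] proved it for Quantum FPC, which has recursive types, using enriched presheaves.

These theorems use divergent contexts and do not restrict to $\lambda_0$. For example, $\lambda f.\,f\,*$ and $\lambda f.\,*$, of type $!(\top\multimap\top)\multimap\top$, are equivalent in $\lambda_0$. Every model that is adequate in the presence of divergence separates them.

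### The result

Throughout, $H$ is a nonzero finite-dimensional Hilbert space, CP means completely positive, and $\mathrm{nsp}$ is the set of normal characters.

**Theorem.** For each of $\lambda_0$ and $\lambda_\mu$ there are categories $\mathcal V\subseteq\mathcal K$, of *value maps* and *programs*, and a compositional interpretation of the calculus in $\mathcal K$, with the following properties.

1. Values denote value maps. There is a faithful contravariant functor $\mathcal A$ from $\mathcal V$ to von Neumann algebras and normal unital $*$-homomorphisms. As in [CW], $\mathcal A[\![\mathtt{qbit}]\!]=M_2$ and
$$\mathcal A(X\otimes Y)\cong\mathcal AX\,\bar\otimes\,\mathcal AY,\qquad \mathcal A(X\oplus Y)\cong\mathcal AX\oplus\mathcal AY,\qquad \mathcal A(!X)\cong\ell^\infty(\mathrm{nsp}\,\mathcal AX).$$
Moreover $\mathcal A(X\multimap Y)=\prod B(H)$, with one factor for each unitary equivalence class of irreducible programs $B(H)\otimes X\to Y$.
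2. Each $\mathcal AX$ is generated by an operator system $\mathcal OX$. Programs $X\to Y$ act faithfully and functorially as subunital CP maps $\mathcal OY\to\mathcal OX$, which are unital for $\lambda_0$. For types without $\multimap$ and $!$, we have $\mathcal OX=\mathcal AX$, and the programs are exactly the normal maps of this kind.
3. **Adequacy.** A closed term of type $\mathtt{bit}$ denotes its pair of outcome probabilities.
4. **Full abstraction.** Terms $\Gamma\vdash M,N:A$ have the same denotation if and only if they are contextually equivalent. The only unitaries needed in separating contexts are the Hadamard and phase gates.

To my knowledge, this gives the first fully abstract non-syntactic model of $\lambda_0$ of any kind. It also gives the first von Neumann algebra model, even an adequate one, of the higher-order calculus with recursion. Full abstraction here concerns equivalence; no claim is made about the contextual preorder. Section 7 shows that the model of [CW] is not fully abstract.

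### Sources of ideas

Matrices of CP maps and symmetric powers come from [PSV]. Controlling such matrices by sets of admissible vectors follows [DE, TA], and closure under increasing limits follows [JLMZ]. Our algebras are Kornell's quantum sets [K]. The construction of recursive types adapts [ET]. Testing by coefficients of power series is due to [EPT], with quantum versions in [CdV, TA]. The terminating model uses finiteness spaces [E], in which Tasson [T] studied totality as an affine condition. Adequacy is proved by Abel summation; compare [M].

For $\lambda_0$, the key step is to expand around a definable *terminating* program. This program takes over the role that divergence plays in earlier proofs.

## 2. The calculi

The types of $\lambda_0$ are
$$A,B::=\mathtt{qbit}\mid\top\mid{!A}\mid A\multimap B\mid A\otimes B\mid A\oplus B.$$
The calculus $\lambda_\mu$ adds type variables and $\mu\alpha.A$. Judgements contain only closed types. Put $\mathtt{bit}=\top\oplus\top$, $\mathtt{ff}=\mathtt{inl}\,*$ and $\mathtt{tt}=\mathtt{inr}\,*$.

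Suppose $A,B$ do not begin with $!$. Then $!^nA<:{!^m}B$ holds when $n=0$ implies $m=0$ and one of the following holds:

- $A=B$ is $\mathtt{qbit}$, $\top$ or a $\mu$-type;
- $A,B$ have the same binary connective and their components are related by $<:$, contravariantly to the left of $\multimap$.

The constants $c$, with types $A_c$, are $\mathtt{new}:\mathtt{bit}\multimap\mathtt{qbit}$, $\mathtt{meas}:\mathtt{qbit}\multimap{!\mathtt{bit}}$, and the unitaries $U:\mathtt{qbit}^{\otimes k}\multimap\mathtt{qbit}^{\otimes k}$. The typing rules are as follows.

- $\Gamma,x:A\vdash x:B$ if $A<:B$. Also $\Gamma\vdash c:B$ if $!A_c<:B$, and $\Gamma\vdash *:{!^n}\top$.
- From $\Gamma,x:A\vdash M:B$ infer $\Gamma\vdash\lambda x.M:A\multimap B$.
- From $!\Delta,x:A\vdash M:B$ infer $\Gamma,!\Delta\vdash\lambda x.M:{!^{n+1}}(A\multimap B)$.
- From $M:A\multimap B$ and $N:A$ infer $MN:B$.
- Pairs and injections build terms of types $!^n(A\otimes B)$ and $!^n(A\oplus B)$ from terms of types $!^nA$ and $!^nB$. The eliminators $\mathtt{let}\,\langle x,y\rangle$ and $\mathtt{match}$ bind variables of types $!^nA$ and $!^nB$.
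- In $\lambda_\mu$, $\mathtt{fold}$ builds a term of type $!^n\mu\alpha.A$ from one of type $!^nA[\mu\alpha.A/\alpha]$. The eliminator $\mathtt{let\ fold}\,x=N\ \mathtt{in}\ M$ binds a variable of the latter type.

Different premises share only variables of $!$-type, except that the two branches of a match have a common context.

Reduction is the call-by-value reduction of quantum closures from [CW, §3], with $\mathtt{fold}$ treated as a unary injection. A closure consists of a term and a joint state of qubits that include its free variables. A typed closure either is a value or has at most two reductions, of total probability 1. The calculus $\lambda_0$ is strongly normalising [CW, §3].

In $\lambda_\mu$, recursive functions are definable as usual. In particular, let $w=\lambda d.\,\mathtt{let\ fold}\,g=d\ \mathtt{in}\ g\,d$, with $d:{!\mu\alpha.(!\alpha\multimap B)}$. Then $\Omega_B=w\,(\mathtt{fold}\,w)$ diverges.

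Terms $\Gamma\vdash M,N:A$ are *contextually equivalent* if every closed context of type $\mathtt{bit}$, with a hole typed $\Gamma\vdash-:A$, gives them the same outcome probabilities.

We interpret typing derivations, so the annotated terms of [CW] are covered. Part 4 of the theorem is proved for arbitrary derivations. It therefore also shows that denotations do not depend on derivations or annotations.

## 3. The model of $\lambda_\mu$

### 3.1 Matrices and vectors

A *block* is a unital $*$-subalgebra of some $M_d$ that is closed under transposition. A *web* is a countable family $W=(W_a)$ of blocks, whose indices are called *tokens*. The web $W\otimes W'$ has blocks $W_a\otimes W'_b$.

A *matrix* $f:W\to W'$ is a family of CP maps $f_{ba}:W_a\to W'_b$. A product of matrices is *defined* if all its series converge. By positivity, series may be rearranged and monotone convergence holds. A series of CP maps converges as soon as it is bounded at one invertible positive element.

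The Choi correspondence $c\mapsto\big(w\mapsto\mathrm{tr}_1(c(w^T\otimes1))\big)$ identifies positive elements of $W_a\otimes W'_b$ with CP maps $W_a\to W'_b$. This reduces to the case of full matrix algebras by composing with the trace-preserving conditional expectation. Hence matrices $V\otimes W\to W'$ correspond to matrices $V\to W\otimes W'$, naturally in $V$.

An *$H$-vector* is a matrix $x:B(H)\to W$. In real coordinates on the self-adjoint parts of the blocks, it is given by self-adjoint operators $x_i$ on $H$, with $(x\rho)_i=\mathrm{tr}(\rho x_i)$. Unitary equivalence, direct sums, direct summands and irreducibility of vectors refer to these families of operators.

For a class $X$ of vectors, write $X(H)$ for its $H$-vectors. We use three conditions.

- **(U)** Some matrix $u:W\to\mathbb C$ satisfies $ux=\mathrm{tr}$ for all $x\in X$.
- **(B)** For each $a$ there is $\beta_a$ with $\mathrm{tr}\,x_a(\rho)\le\beta_a\,\mathrm{tr}\rho$ for all $x\in X$ and $\rho\ge0$.
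- **(E)** Two matrices $W\to\mathbb C$ that are defined and agree on all $x\in X$ are equal.

Condition (E) extends to matrices with any codomain, by composing with positive functionals on blocks.

**Lemma 1.** Let $X,Y$ satisfy (E).

(a) For each token $a$, some convex combination $v$ of vectors $x\rho$, with $x\in X$ and $\rho$ a density matrix, has $v_a$ invertible.

(b) The class of all $x\otimes y$, with $x\in X$ and $y\in Y$, satisfies (E).

*Proof.* (a) The class $X$ is nonempty by (E). Choose $v_a$ of maximal rank. Its kernel projection $p$ annihilates every $(x\rho)_a$. So the functional $\mathrm{tr}(p\,\cdot)$ on $W_a$ vanishes on $X$, and $p=0$.

(b) Let $t,t'$ agree on this class. By (a), the matrices $t(-\otimes y\rho)$ and $t'(-\otimes y\rho)$ are defined. They are equal by (E) for $X$. For positive $w\in W_a$, condition (E) for $Y$ now gives $t(w\otimes-)=t'(w\otimes-)$. ∎

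### 3.2 Spaces and programs

A *space* is a web with a class of vectors, called *points*, that satisfies (U), (B), (E) and is closed under unitary equivalence, finite direct sums and direct summands. Irreducible points are *atoms*. They determine all points.

A class $C$ of vectors is *closed* if:

- (i) $\sum_{i=1}^k m_i\varphi_i\in C(H)$ whenever $k\ge0$, $m_i\in C(H_i)$, and the maps $\varphi_i:B(H)\to B(H_i)$ are CP with $\sum_i\mathrm{tr}\circ\varphi_i\le\mathrm{tr}$;
- (ii) it contains the limits of its convergent increasing sequences, in the entrywise CP order.

A *ball* is a closed class satisfying (B) and (E). For a space $X$, let $\bar X$ be the least closed class containing its points. Operations (i) and (ii) preserve the bounds $\beta_a$, so $\bar X$ is a ball.

A *program* $f:X\to Y$ is a matrix with $fx\in\bar Y$ for every point $x$. It is a *value map* if every $fx$ is a point. It suffices to check these conditions on atoms.

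The space $B(H)$ has one block and, up to equivalence, one atom, the identity. Put $1=B(\mathbb C)$.

A countable sum of spaces has the disjoint union of their webs and of their atoms, extended by zero. The empty sum is $0$.

The space $X\otimes Y$ has the atoms $x\otimes y$, for atoms $x,y$. By (U), the operators $x_i\otimes1$ and $1\otimes y_j$ are recovered from the $x_i\otimes y_j$ by linear formulas independent of $x,y$. Hence $x\otimes y$ is irreducible, and its equivalence class determines those of $x$ and $y$. Conditions (U) and (B) are immediate, and (E) is Lemma 1(b).

**Lemma 2.** Programs form a symmetric monoidal category with coproducts, over which $\otimes$ distributes. So do value maps, and for them $1$ is terminal.

*Proof.* Let $f:X\to Y$ be a program. The class of $m$ such that $fm$ is defined and lies in $\bar Y$ contains the points. It is closed, by linearity, monotone convergence and (B). Hence $f\bar X\subseteq\bar Y$.

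If $g:Y\to Z$ is a program, then $g(fx)\in\bar Z$ for every point $x$. Lemma 1(a) shows that $gf$ is defined, so it is a program.

The same closure argument, applied to one variable at a time, gives $m\otimes n\in\overline{X\otimes Y}$ for $m\in\bar X$ and $n\in\bar Y$. So tensor products of programs are programs.

Value maps are also closed under composition and tensor. Injections and the monoidal and distributivity isomorphisms relabel tokens and preserve points. Copairing is juxtaposition of matrices. Finally, $u$ is the only value map into $1$, by (E). ∎

### 3.3 Functions and duplication

Let $[X,Y](H)$ be the set of programs $B(H)\otimes X\to Y$, regarded through the Choi correspondence as $H$-vectors of $W_X\otimes W_Y$.

Let $C$ be a ball on a web $W$. We define two spaces from it.

- $\mathrm{Aff}\,C$ has the web $W$ with one extra block $\mathbb C$. Its points are the $(\mathrm{tr},m)$ with $m\in C$.
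- $\mathrm{Exp}\,C$ has as tokens the finite multisets $\alpha=[a_1,\dots,a_n]$, listed in a fixed linear order. The block $W_\alpha$ is the subalgebra of $W_{a_1}\otimes\dots\otimes W_{a_n}$ fixed by permutations of equal tokens. The atoms are the $\mathbb C$-vectors $v^!$ for $v\in C(\mathbb C)$, where $(v^!)_\alpha=v_{a_1}\otimes\dots\otimes v_{a_n}$.

Let $S_\alpha$ be the averaging map onto $W_\alpha$. Define a matrix $\sigma_n$ from $W^{\otimes n}$ to the web of $\mathrm{Exp}\,C$ by
$$\sigma_n(v_1\otimes\dots\otimes v_n)=\text{the coefficient of }s_1\cdots s_n\text{ in }\Big(\sum_i s_iv_i\Big)^!.\tag{1}$$
On the block $(a_1,\dots,a_n)$ it is, after reordering, a positive multiple of $S_{[a_1,\dots,a_n]}$. In particular it maps this block onto $W_{[a_1,\dots,a_n]}$.

**Lemma 3.** The class $[X,Y]$ is a ball, and $\mathrm{Aff}\,C$ and $\mathrm{Exp}\,C$ are spaces. Put $X\multimap Y=\mathrm{Aff}[X,Y]$. There is a bijection $\Lambda$ from programs $Z\otimes X\to Y$ to value maps $Z\to(X\multimap Y)$, natural for value maps in $Z$.

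*Proof.* The class $[X,Y]$ is closed because $\bar Y$ is closed and bounded.

For (B), take $v$ from Lemma 1(a), with $v_a\ge\epsilon1$. For $m\in[X,Y]$ and a density matrix $\rho$, the corresponding program sends $\rho\otimes v$ into $\bar Y(\mathbb C)$. Hence $\epsilon\,\mathrm{tr}\,m_{(a,b)}(\rho)\le\beta_b$.

For (E), let $\ell$ be a sufficiently small positive functional on a block $W_a$ of $X$. By (B) for $X$, each map $w\mapsto\ell(w_a)v$ with $v\in\bar Y(\mathbb C)$ is a program. By (E) for $Y$, agreement on these programs, for all such $\ell$, forces agreement on every block $(a,b)$.

The points of $\mathrm{Aff}\,C$ are closed under equivalence, sums and summands by (i). The extra coordinate gives (U), and (B) is inherited. For (E), evaluate first at $(1,0)$ and then use (E) for $C$.

For $\mathrm{Exp}\,C$, the empty multiset gives (U), and products of the $\beta_a$ give (B). Suppose $t,t'$ agree on all $v^!$. For $v_i\in C(\mathbb C)$, evaluate them at $(\sum s_iv_i)^!$, where $s_i\ge0$ and $\sum s_i\le1$. The two convergent power series agree, so by (1) the matrices $t\sigma_n$ and $t'\sigma_n$ agree on $v_1\otimes\dots\otimes v_n$. They are equal by Lemma 1(b). As this holds for all $n$, we get $t=t'$.

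Finally, a value map $Z\to(X\multimap Y)$ has the form $(u,g)$, with $gz\in[X,Y]$ for all points $z$. This says precisely that the Choi transpose of $g$ is a program. When we start from a program, $gz$ is defined by Lemma 1(a). Naturality follows from that of the Choi correspondence and terminality of $1$. ∎

The objects of $\mathcal V$ and $\mathcal K$ are the expressions built by finite tensor products and countable sums from the *basic spaces* $\mathrm{Aff}\,C$, $\mathrm{Exp}\,C$, and $B(H)$ with $\dim H\ge2$. Define
$$!B(H)=0,\qquad !\,\mathrm{Aff}\,C={!\,\mathrm{Exp}\,C}=\mathrm{Exp}\,C,$$
and let $!$ commute with tensor products and sums. Then $!!X={!X}$. Call the objects $!X$ *classical*. Their atoms are one-dimensional.

We need three kinds of value maps.

- **Dereliction** $\varepsilon:\mathrm{Exp}\,C\to\mathrm{Aff}\,C$ keeps the multisets of size at most 1, so $\varepsilon v^!=(1,v)$. It extends to $\varepsilon:{!X}\to X$, which is a bijection from the atoms of $!X$ to the one-dimensional atoms of $X$.
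- **Copying** $\delta_n:Z\to Z^{\otimes n}$, for classical $Z$, satisfies $\delta_nz=z^{\otimes n}$ on atoms. On $\mathrm{Exp}\,C$ its entries are the reordered inclusions $W_{\alpha_1+\dots+\alpha_n}\subseteq W_{\alpha_1}\otimes\dots\otimes W_{\alpha_n}$. It extends factorwise to tensor products and summandwise to sums.
- **Promotion** turns a value map $g:Z\to\mathrm{Aff}\,C$, with $Z$ classical, into $g^!:Z\to\mathrm{Exp}\,C$, where
$$(g^!)_\alpha=S_\alpha(g_{a_1}\otimes\dots\otimes g_{a_n})\delta_n.\tag{2}$$
Each entry is a finite sum. If $gz=(1,v)$, then $g^!z=v^!$.

**Lemma 4.** Every value map $f:Z\to Y$ with $Z$ classical factors through $\varepsilon:{!Y}\to Y$ by a unique value map. Value maps between classical objects commute with copying.

*Proof.* Uniqueness and the last assertion are checked on atoms, using (E).

For existence, we may assume that $Z=\bigotimes_i\mathrm{Exp}\,C_i$ and $Y=\bigoplus_jY_j$, with each $Y_j$ a tensor product of basic spaces. Let $u_j$ be the matrix (U) of $Y_j$, extended by zero. The function $s\mapsto u_jf\big(\bigotimes_i(sv_i)^!\big)$ is a convergent power series on $[0,1]$ with values in $\{0,1\}$. It is therefore constant, and its value at $0$ does not depend on the $v_i$.

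So $f$ lands in a single $Y_j$. This summand has a one-dimensional point, hence no factor $B(H)$. Project $f$ onto each of its $n$ factors, promote the components with an Aff codomain, and recombine them using $\delta_n$. ∎

### 3.4 The von Neumann algebras

An *effect* on $X$ is the second component of a program $X\to1\oplus1$. The matrix $u$ is an effect. By (B), so is every sufficiently small positive functional on a block. Hence:

- **(S)** Effects separate the vectors in the real span of $\bar X(\mathbb C)$.

**Lemma 5.** The assertions about $\mathcal A$ and $\mathcal O$ in parts 1 and 2 of the theorem hold.

*Proof.* Put $\mathcal AX=\prod_xB(H_x)$, with one atom $x$ from each equivalence class.

By Schur's lemma, each point decomposes into atoms uniquely up to unitaries on the multiplicity spaces. Hence $X(H)$ is in bijection with the normal unital representations of $\mathcal AX$ on $H$, compatibly with sums and unitaries.

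For a value map $f$, let the $x$-component of $\mathcal Af$ be the representation corresponding to $fx$. This is functorial because $x\mapsto fx$ commutes with sums and unitaries. It is faithful by (E). The formulas in part 1 now restate our descriptions of the atoms, since normal characters correspond to one-dimensional atoms.

For a complex linear combination $t$ of effects and $m\in\bar X(H)$, define $t[m]\in B(H)$ by $\mathrm{tr}(\rho\,t[m])=tm\rho$. The elements $\hat t=(t[x])_x$ form an operator system $\mathcal OX\subseteq\mathcal AX$.

Let $x,x'$ be atoms. By (S), on the finite-dimensional range of $x\oplus x'$ every coordinate agrees with a combination of effects. So the families $(t[x])_t$ are irreducible and pairwise inequivalent. By Schur's lemma and the bicommutant theorem, $\mathcal OX$ generates $\mathcal AX$.

A program $f:X\to Y$ acts by $\hat t\mapsto\widehat{tf}$. This is well defined by (E), functorial and subunital. It is faithful by (S) and (E).

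For complete positivity, let $(\hat t_{ij})\ge0$ in $M_n(\mathcal AY)$. The class of $m\in\bar Y$ with $(t_{ij}[m])\ge0$ contains the points. It is closed, by monotone convergence and the identity $t[\sum m_k\varphi_k]=\sum\varphi_k^*(t[m_k])$. So it contains every $fx$, as required.

Finally, a type without $\multimap$ and $!$ denotes a sum of spaces $B(H_j)$ (see §3.5). For such a space $Y$, the class $\bar Y$ consists of all families of CP maps $\varphi_j$ with $\sum_j\mathrm{tr}\circ\varphi_j\le\mathrm{tr}$. Programs between such spaces are thus exactly the preduals of normal subunital CP maps. ∎

### 3.5 Recursive types

**Lemma 6.** There are objects $[\![A]\!]$, for closed types $A$, such that $[\![\mathtt{qbit}]\!]=B(\mathbb C^2)$, $[\![\top]\!]=1$, the map $[\![-]\!]$ commutes with $!,\otimes,\oplus,\multimap$, and $[\![\mu\alpha.A]\!]=[\![A[\mu\alpha.A/\alpha]]\!]$, all up to relabelling of tokens.

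*Proof.* Define the *shapes* of a closed type inductively, as finite trees.

- The types $\mathtt{qbit}$, $\top$ and $A\multimap B$ each have one shape, a leaf.
- A shape of $A\otimes B$ is a pair of shapes.
- A shape of $A\oplus B$, $!A$ or $\mu\alpha.A$ is a tagged shape of a summand, of $A$, or of the unfolding, respectively.

Let $\mathbf C$ assign a ball to every closed function type. To a shape, associate the tensor product over its leaves of $B(\mathbb C^2)$, $1$ or $\mathrm{Aff}\,\mathbf C_{A\multimap B}$, applying $!$ to the leaves below a $!$-tag. Let $[\![A]\!]_{\mathbf C}$ be the sum over all shapes of $A$. All the required equations hold except the one for $\multimap$. It remains to find a fixed point of
$$\Phi(\mathbf C)_{A\multimap B}=\big[[\![A]\!]_{\mathbf C},[\![B]\!]_{\mathbf C}\big].$$
We regard tokens as finite expressions built by these constructions, and fix one linear order on all of them.

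For balls or spaces, write $X\trianglelefteq X'$ if the web of $X$ is part of that of $X'$, extension by zero maps $X$ into $X'$, and restriction maps $X'$ into $X$. The operations Aff, Exp, $\otimes$ and $\oplus$ preserve this relation, by the formulas for their points. So does $[-,-]$ in both arguments: extending or restricting a program amounts to composing it with an extension and a restriction. Thus $\Phi$ is monotone.

Let $\mathbf C^0$ consist of the zero balls on the empty web, and put $\mathbf C^{n+1}=\Phi(\mathbf C^n)$. This is a $\trianglelefteq$-chain. Componentwise, on the union of the webs, put
$$\mathbf C^\infty=\{m:\text{the restriction of }m\text{ to level }n\text{ lies in }\mathbf C^n\text{ for all }n\}.$$
This class is closed, satisfies (B), and has $\mathbf C^n\trianglelefteq\mathbf C^\infty$. The last property gives (E).

It is the only ball on this web above every $\mathbf C^n$, because each vector is the increasing limit of its restrictions. Now $\Phi(\mathbf C^\infty)$ has the same web, since tokens are finite, and it lies above every $\mathbf C^n$ by monotonicity. Hence $\Phi(\mathbf C^\infty)=\mathbf C^\infty$. ∎

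## 4. The model of $\lambda_0$

For $\lambda_0$ we remove from function types the coordinates that record termination. The remaining coordinates are signed, so convergence will come from finiteness instead of positivity. We use the following facts from Ehrhard [E]; see also [T, §1].

- A finiteness space $E$ has a countable set $|E|$ of tokens and a space of finitary vectors in $\mathbb R^{|E|}$, which includes the finitely supported vectors.
- Finiteness spaces and finitary real matrices form an $\mathbb R$-linear $*$-autonomous category with finite biproducts. All sums in matrix products are finite.
- We have $|E^\perp|=|E|$ and $|E\otimes F|=|E\multimap F|=|E|\times|F|$. Tensor and transposition are the usual matrix operations. Every vector of $E\otimes F$ is a vector of $E^\perp\multimap F$.
- The exponential of $E$ has finite multisets as tokens and contains $v^!$ for every finitary $v$. With all blocks equal to $\mathbb R$, dereliction, $\delta_n$, $\sigma_n$ and promotions of finitary matrices are finitary. Here $\sigma_n$ is codereliction in each argument followed by cocontraction.

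An $H$-vector of $E$ is now a real linear map from the self-adjoint part of $B(H)$ to the finitary vectors of $E$. *Closed* now means closed under (i) with $\sum\mathrm{tr}\circ\varphi_i=\mathrm{tr}$. Condition (ii) is dropped.

A space is either $0$, with no tokens and no points, or a finiteness space $E_X=\mathbb R\oplus X^\circ$ with a class of points such that:

- the points are closed under unitary equivalence, finite direct sums and summands;
- the first coordinate $u$ satisfies $ux=\mathrm{tr}$ for every point $x$;
- the *base vector* $e=(1,0)$ belongs to the set $\bar X(\mathbb C)$ of *states*.

A program is a finitary matrix $f$ with $uf=u$ and $fx\in\bar Y$ for all points $x$. It is determined by its component $f^\circ:E_X\to Y^\circ$. Value maps send points to points. The effects are the finitary functionals with values in $[0,1]$ on states.

The constructions are as follows.

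- For $B(H)$, use the trace and coordinates on the traceless part. The base vector is the maximally mixed state.
- Tensor products have the atoms $x\otimes y$ and the base vector $e\otimes e$.
- A sum of two nonzero spaces uses the biproduct, with the two unit coordinates $(s,t)$ replaced by $(s+t,t)$. Its base vector is that of the first summand. Zero summands are omitted. In particular $(1\oplus1)^\circ=\mathbb R$ records the probability of $\mathtt{tt}$.
- For nonzero $X,Y$, let $G$ be the finiteness space $E_X\multimap Y^\circ$. Let $[X,Y](H)$ consist of the transposes of the $f^\circ$, for programs $f:B(H)\otimes X\to Y$. This class is closed. It contains $0$, which represents "discard the input and return $e$".
- $X\multimap Y=\mathrm{Aff}[X,Y]$ lives on $\mathbb R\oplus G$ and has the points $(\mathrm{tr},m)$. The space $\mathrm{Exp}[X,Y]$ lives on the exponential of $G$ and has the atoms $v^!$. Their base vectors are $(1,0)$ and $0^!$.
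- Put $0\multimap Y=1$, and $X\multimap0=0$ for $X\ne0$.

The objects are the finite expressions generated by these constructions. Define $!$ as before, and interpret types by recursion.

For example, $[\![!(\top\multimap\mathtt{bit})]\!]$ has the algebra $\ell^\infty([0,1])$. The programs from it to $[\![\mathtt{bit}]\!]$ are the real polynomials that map $[0,1]$ into itself.

**Lemma 7.** For every object $X$, no nonzero functional annihilates all states, and no nonzero vector is annihilated by all effects. Thus (E) and (S) hold.

*Proof.* Call a set *dense* if its annihilator is zero. If $D$ is dense in $E$ and $D'$ is dense in $F$, then the products $v\otimes w$, with $v\in D$ and $w\in D'$, are dense both in $E\otimes F$ and in $E^\perp\multimap F$. Indeed, a functional on either space is a finitary matrix $E\to F^\perp$, and we can apply density in one variable at a time.

Now use induction on $X$. The cases $0$, $B(H)$ and sums are immediate. For tensor products, apply the observation to products of states and to products of effects.

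For an effect $t$ on $X$ and a state $v$ of $Y$, the map $w\mapsto t(w)v+(u-t)(w)e$ is a program. Its $\circ$-component is $t\otimes v^\circ$. These vectors are dense in $G$ by the observation, so $[X,Y](\mathbb C)$ is dense in $G$. Together with the state $(1,0)$, this gives density of states for $\mathrm{Aff}[X,Y]$.

Suppose all effects annihilate $(c,g)\in\mathbb R\oplus G$. The effect $u$ gives $c=0$. Evaluating at a state $v$ of $X$ and applying effects of $Y$ gives $gv=0$. Hence $g=0$.

Suppose a functional $t$ annihilates all atoms of $\mathrm{Exp}[X,Y]$. Since $[X,Y](\mathbb C)$ is convex and contains $0$, the polynomial $t((\sum s_iv_i)^!)$ vanishes for $s_i\ge0$ with $\sum s_i\le1$. By (1) and the observation, $t\sigma_n=0$ for all $n$. So $t=0$.

Finally, suppose all effects annihilate a vector $w$ of $\mathrm{Exp}[X,Y]$. Then all products of effects annihilate $\varepsilon^{\otimes n}\delta_nw$, so this vector is zero. Its coordinates include those of $w$ at multisets of size $n$. So $w=0$. ∎

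Lemmas 2, 4 and 5 and the bijection $\Lambda$ now hold for this model, with finite sums and with unital maps in Lemma 5. In their proofs, positivity of matrices and (B) were needed only for convergence and for (E) and (S). Here all sums are finite, and Lemma 7 supplies (E) and (S).

The bijection sends $f$ to the pair consisting of $u$ and the transpose of $f^\circ$. If $X=0$, both of its sides are singletons. If $X\ne0$ and $Y=0$, both sides are singletons for $Z=0$ and empty otherwise.

## 5. Interpretation and adequacy

This section applies to both models.

Subtyping is interpreted by value maps, called *coercions*. For $!^nA<:{!^m}B$, where $A,B$ do not begin with $!$, let $g:[\![A]\!]\to[\![B]\!]$ be the identity or the map induced by the component coercions. The coercion is the unique value map $c$ with $\varepsilon^mc=g\varepsilon^n$, given by Lemma 4 when $m>0$. By uniqueness and induction, coercions compose to coercions, and the coercion for $A<:A$ is the identity.

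Fix a discount $r\in[0,1]$, with $r=1$ for $\lambda_0$. A derivation of $\Gamma\vdash M:A$ denotes a program $[\![M]\!]_r:[\![\Gamma]\!]\to[\![A]\!]$, as follows.

- Contexts denote tensor products. Shared variables are copied by $\delta_2$, and unused variables are discarded by $u$.
- Variables denote coercions, and $*$ denotes $u$.
- Abstraction is $\Lambda$, followed by promotion in the duplicable case.
- A constant denotes the promoted abstraction of its usual quantum channel, followed by a coercion.
- Pairs, injections and $\mathtt{fold}$ use tensor products, injections and Lemma 6.
- Application is $r\cdot\mathrm{ev}\circ([\![M]\!]_r\otimes[\![N]\!]_r)$, where $\mathrm{ev}=\Lambda^{-1}(\mathrm{id})$.
- A $\mathtt{let}$ or $\mathtt{match}$ on $N$ is $r\cdot h\circ(\mathrm{id}\otimes[\![N]\!]_r)$, where $h$ denotes the body or the copairing of the branches.

The semantics is $[\![M]\!]=[\![M]\!]_1$. A closure with term $M$ and quantum state $\psi$ denotes $[\![M]\!]_r(|\psi\rangle\langle\psi|)$.

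**Lemma 8.** Let a typed closure $P$ that is not a value reduce to the closures $P_i$ with probabilities $p_i$. There are derivations for the $P_i$, at the same type, such that for all allowed $r$,
$$[\![P]\!]_r=r\sum_ip_i[\![P_i]\!]_r.$$

*Proof.* We first establish three facts by induction on derivations.

(a) *Values denote value maps, and a value of $!$-type has only free variables of $!$-type. Adding or removing an unused variable changes a denotation only by discarding.* The first two statements follow from the rules for values. The last uses naturality of $\Lambda$, Lemma 4, and $(u\otimes\mathrm{id})\delta_2=\mathrm{id}$.

(b) *If $\Gamma'<:\Gamma$ and $A<:A'$, a derivation of $\Gamma\vdash M:A$ yields one of $\Gamma'\vdash M:A'$, whose denotation is obtained by composing with the coercions.* For axioms, coercions compose. For pairs, injections and folds, retype the components. For applications, retype the function. For the other eliminators, retype the bodies. For abstractions, retype the body and use naturality of $\Lambda$ and uniqueness in Lemma 4. Sharing and promotion remain legal because a subtype of a $!$-type is a $!$-type, and coercions commute with copying by Lemma 4.

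(c) *Substituting a value $V$ for a variable denotes composition with $[\![V]\!]_r$.* At an occurrence of the variable, use (b). Where the variable is discarded, use $u[\![V]\!]_r=u$. Under an abstraction, use naturality of $\Lambda$. Where the variable is shared or lies under a promotion, it has $!$-type. By (a), $[\![V]\!]_r$ is then, up to discarding, a value map between classical objects. It commutes with copying and promotion by Lemma 4. The remaining cases are the monoidal and coproduct laws.

Each redex consumes exactly one eliminator, which contributes the factor $r$. For a $\beta$-, let- or match-redex, the equation follows from (c), the identity $\mathrm{ev}(\Lambda f\otimes\mathrm{id})=f$, and the coproduct laws. For a quantum redex it is the definition of the corresponding channel, and it remains valid after tensoring with the identity on the other qubits.

Finally, the qubit variables of a closure are split between the redex and its evaluation context. The evaluation context therefore acts by a fixed linear map on the result of the redex and the remaining qubits. This preserves the equation. ∎

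**Proof of adequacy.** A value closure of type $\mathtt{bit}$ denotes the point mass at its value, for every $r$. For $\lambda_0$, the reduction tree is finite by strong normalisation and König's lemma, so Lemma 8 suffices.

For $\lambda_\mu$, let $r<1$ and let $P$ have any type $A$. Iterating Lemma 8 gives
$$[\![P]\!]_r=\sum_{|\pi|<n}r^{|\pi|}p(\pi)[\![V_\pi]\!]_r+r^nm_n,\qquad m_n\in\overline{[\![A]\!]}(\mathbb C).$$
Here $\pi$ ranges over terminating reduction paths, with length $|\pi|$, probability $p(\pi)$ and final closure $V_\pi$. By (B), the remainder tends to zero in every block. So for $A=\mathtt{bit}$, the coordinate of $[\![P]\!]_r$ at an outcome $b$ is
$$\sum_{\pi\text{ ending in }b}r^{|\pi|}p(\pi).$$

Composition, tensor, copairing, scalar multiplication, $\Lambda$ and formula (2) all preserve increasing limits of matrices. By induction on derivations, $[\![P]\!]_r$ increases to $[\![P]\!]$ as $r\uparrow1$. Monotone convergence now gives adequacy. ∎

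The same argument shows that $[\![\Omega_B]\!]=0$ for every $B$.

## 6. Full abstraction

Equal denotations imply contextual equivalence, by compositionality and adequacy. For the converse, we show that contexts determine every coordinate of a denotation.

### Default terms

**Lemma 9.** In $\lambda_0$, if $[\![A]\!]\ne0$, there is a closed term $d_A:A$ denoting the base vector. If $[\![A]\!]=0$, there is a term $x:A\vdash Z_A:{!\mathtt{qbit}}$.

*Proof.* In the context $y:{!\mathtt{qbit}}$, every type is inhabited. This follows by induction, using $y$, $*$, pairs, injections and constant functions.

Now use induction on the length of the type. Let $\mathtt{coin}$ prepare $|0\rangle$, apply the Hadamard gate and measure. Take $d_{\mathtt{qbit}}=\mathtt{new}\ \mathtt{coin}$, $d_{!^n\top}=*$, and $Z_{!^{n+1}\mathtt{qbit}}=x$.

For $!^n(A\otimes B)$, pair the defaults if both factors are nonzero. Otherwise eliminate the pair and use the term $Z$ of a zero factor.

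For $!^n(A\oplus B)$, inject the default of the first nonzero summand. If both summands are zero, match and use their terms $Z$.

For $!^n(A\multimap B)$ there are three cases.

- If $[\![A]\!]=0$, the space is $1$. A closed term is obtained from $Z_A$ and the first paragraph.
- If both spaces are nonzero, take $\lambda x.d_B$.
- If only $[\![B]\!]$ is zero, apply the function to $d_A$ and then use $Z_B$. ∎

We treat both calculi together with the following notation, in which $y$ is fresh.

| | $\lambda_\mu$ | $\lambda_0$ |
|---|---|---|
| type $\mathtt{obs}$ | $\top$ | $\mathtt{bit}$ |
| term $\mathtt{ok}$ | $*$ | $\mathtt{tt}$ |
| default $d_B$ | $\Omega_B$ | as in Lemma 9 |
| $f^\circ$ | $f$ | as in §4 |
| $T\triangleright N$, for $T:\mathtt{obs}$ and $N:B$ | $(\lambda y.N)\,T$ | match $T$; run $N$ on $\mathtt{tt}$ and $d_B$ on $\mathtt{ff}$ |

Let $M\boxplus N$ be the fair choice obtained by matching on $\mathtt{coin}$. In both models, with shared variables copied,
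$$[\![d_B]\!]^\circ=0,\qquad[\![T\triangleright N]\!]^\circ=[\![T]\!]^\circ\otimes[\![N]\!]^\circ,\qquad[\![M\boxplus N]\!]=\tfrac12[\![M]\!]+\tfrac12[\![N]\!].\tag{3}$$

### Terms with parameters

A *parameter* is a variable $\xi:{!(\top\multimap\mathtt{obs})}$. Its space has one scalar coordinate for each natural number. Its atoms are $s^!=(1,s,s^2,\dots)$ for $s\in[0,1]$, and $[\![\xi\,*]\!]^\circ$ takes the value $s$ at $s^!$.

The denotation of a term with $k$ parameters is therefore a family of matrices $f_\kappa$, indexed by $\kappa\in\mathbb N^k$. We call them its *coefficients*. At parameter values $s\in[0,1]^k$, the term denotes $\sum_\kappa s^\kappa f_\kappa$.

A *test* on $A$ is a term $x:A\vdash T:\mathtt{obs}$ with parameters. Define two real vector spaces:

- $\mathrm{Vec}(A)$ is the span of the coefficients of $[\![N]\!]$, for terms $N:A$ whose only free variables are parameters;
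- $\mathrm{Test}(A)$ is the span of the coefficients of $[\![T]\!]^\circ$, for tests $T$ on $A$.

In these terms we allow only the Hadamard and phase gates.

**Lemma 10.** For each token $a$ of $[\![A]\!]$, the space $\mathrm{Vec}(A)$ contains every real vector supported at $a$, and $\mathrm{Test}(A)$ contains every real functional supported at $a$. Here "real" means self-adjoint in the model of $\lambda_\mu$.

*Proof.* For $\lambda_0$, use induction on the length of the type. For $\lambda_\mu$, use induction on the size of the token, including its shape, for all types simultaneously.

We always combine terms with disjoint parameters. A multilinear operation on their denotations then acts coefficientwise, and so extends to the spans.

*Base types.* For a type denoting $1$, use a closed value and the test $\mathtt{ok}$. A type denoting $0$ has no tokens. For $\mathtt{qbit}$, the projections onto $|0\rangle,|1\rangle,|+\rangle,|{+i}\rangle$ span the self-adjoint matrices. Each can be prepared and tested with the two gates.

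*Tensor products.* Use $\langle N,N'\rangle$ and $\mathtt{let}\,\langle x,y\rangle=z\ \mathtt{in}\ T\triangleright T'$. They give the tensor products of vectors and of functionals.

*Sums and recursive types.* Use injections, and matches with one test branch and one default branch. For $\lambda_0$, the change of two coordinates in a sum preserves finite support. For a $\mu$-type, use $\mathtt{fold}$ and its eliminator; the corresponding token of the unfolded type has a smaller shape.

The constructions so far work under any prefix $!^n$. For function types in $\lambda_0$, we may now assume that domain and codomain are nonzero.

*The type $A\multimap B$.* The term $\lambda x.d_B$ denotes $(1,0)$, and the test $\mathtt{ok}$ reads the first coordinate. This handles the extra token.

Consider a token $(a,b)$. By (3), a body $L=T\triangleright N$, with $T$ a test on $A$ and $N:B$, has $[\![L]\!]^\circ=[\![T]\!]^\circ\otimes[\![N]\!]^\circ$. By induction, the coefficients of such bodies span a space containing all real vectors of the block $(a,b)$. Since $\lambda x.L$ denotes $(1,[\![L]\!]^\circ)$, subtracting multiples of $(1,0)$ gives the required vectors.

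For a test $y:B\vdash T:\mathtt{obs}$ and a term $N:A$, consider the test $(\lambda y.T)(z\,N)$ on $z:A\multimap B$. It is bilinear in $[\![T]\!]^\circ$ and $[\![N]\!]$. Inserting a functional $\ell$ supported at $b$ and a vector $w$ supported at $a$ gives the functional $(c,g)\mapsto\ell(gw)$. These span the functionals on the block $(a,b)$.

*The type $!^{k+1}(A\multimap B)$.* Let $\alpha=[c_1,\dots,c_n]$ be a token. The constructions of the previous case apply to each pair $c_i$.

Given bodies $L_1,\dots,L_n$, take fresh parameters $\xi_1,\dots,\xi_n$ and form
$$\lambda x.\ (\xi_1{*}\triangleright L_1)\boxplus\Big((\xi_2{*}\triangleright L_2)\boxplus\big(\cdots\boxplus((\xi_n{*}\triangleright L_n)\boxplus d_B)\big)\Big).$$
Its free variables are all duplicable, so it has the required type. By (3), it denotes
$$\Big(\sum_i2^{-i}s_i[\![L_i]\!]^\circ\Big)^!.$$
By (1), the coefficient of $s_1\cdots s_n$ is a nonzero multiple of $\sigma_n([\![L_1]\!]^\circ\otimes\dots\otimes[\![L_n]\!]^\circ)$. By multilinearity, Vec contains $\sigma_n(w_1\otimes\dots\otimes w_n)$ for all real $w_i$ supported at $c_i$. These vectors are supported at $\alpha$ and span its real part.

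Given tests $T_1,\dots,T_n$ on $z:A\multimap B$, form $T_1\triangleright(\cdots\triangleright(T_n\triangleright\mathtt{ok}))$, now with $z$ duplicable and shared. The $\circ$-component of its denotation is
$$([\![T_1]\!]^\circ\otimes\dots\otimes[\![T_n]\!]^\circ)\,\varepsilon^{\otimes n}\delta_n.$$
Insert functionals $\ell_i$ supported at $c_i$. The result is supported at $\alpha$, where it is the restriction of $\ell_1\otimes\dots\otimes\ell_n$. These restrictions span the functionals on that block. Both constructions include the case $n=0$. ∎

**Proof of full abstraction.** Suppose $[\![M]\!]\ne[\![N]\!]$. Abstracting the free variables is a context, and $\Lambda$ is injective. So we may assume that $M,N$ are closed.

Some functional supported at one token separates their denotations. By Lemma 10, so does some coefficient $t_\kappa$ of some test $T$. Hence
$$F(s)=\sum_\kappa s^\kappa\big(t_\kappa[\![M]\!]-t_\kappa[\![N]\!]\big)$$
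is a nonzero power series. For $\lambda_0$ it is a polynomial. For $\lambda_\mu$ it converges absolutely on $[0,1]^k$, being a difference of two series with nonnegative coefficients and sum at most 1. In either case, $F(s)\ne0$ at some dyadic point $s\in(0,1)^k$.

For dyadic $s_i$, the atom $s_i^!$ is denoted by a closed value $V_i=\lambda y.D_i$, where $D_i$ is a finite tree of fair choices between $\mathtt{ok}$ and $d_{\mathtt{obs}}$. Use the context
$$(\lambda x.T[V_1/\xi_1,\dots,V_k/\xi_k])\,[-],$$
followed in $\lambda_\mu$ by returning $\mathtt{tt}$. By adequacy, the probabilities of $\mathtt{tt}$ for $M$ and $N$ differ by $F(s)\ne0$. This completes the proof of the theorem. ∎

## 7. Observables must be restricted

**Proposition 11.** Consider an adequate semantics of either calculus in which:

- types denote von Neumann algebras;
- closed terms denote normal positive functionals of norm at most 1;
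- each context of type $\mathtt{bit}$ acts by a positive subunital map;
- fair choice denotes the average.

Then equality of these functionals is not fully abstract at $\mathtt{bit}\multimap\mathtt{bit}$. In particular, the model of [CW] is not fully abstract.

*Proof.* Identify $\mathtt{ff},\mathtt{tt}$ with $0,1$. Let $f_{ab}$ be the function with $0\mapsto a$ and $1\mapsto b$, and let $\varphi_{ab}$ be its denotation in the given semantics.

In our models, $f_{00}\boxplus f_{11}$ and $f_{01}\boxplus f_{10}$ both denote the abstraction of the channel that returns a fair bit. They are therefore contextually equivalent. Full abstraction would give
$$\varphi_{00}+\varphi_{11}=\varphi_{01}+\varphi_{10}.\tag{4}$$

Application to $0$ and to $1$ gives elements $0\le p_0,p_1\le1$ with $\varphi_{ab}(p_0)=a$ and $\varphi_{ab}(p_1)=b$. Let $q$ be the support projection of $\varphi_{11}$. Since $\varphi_{11}(1-p_i)=0$, we have $q\le p_0$ and $q\le p_1$. Hence $\varphi_{01}(q)=\varphi_{10}(q)=0$, whereas $\varphi_{11}(q)=1$. This contradicts (4). ∎
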